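\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\PGO}{\mathrm{PGO}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Sn}{\mathrm{Sn}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RH}{\mathrm{H}}
\newcommand{\FV}{\mathbf{V}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pair}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
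\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title{Base change doubling and the norm principle for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the norm principle of Gille and Merkurjev for all reductive groups of classical type over function fields of curves over totally imaginary number fields, and we answer Serre's injectivity question for these groups. The same results hold over $C_3$-fields of characteristic not $2$. Over an arbitrary field of characteristic not $2$, we obtain them for the groups whose factors of type $D_n$ are isotropic. The main step uses twisted base change doubling to identify the obstruction in type $D_n$ with an explicit reduced norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

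\subsection{Overview}
A connected reductive group $G$ over a field $F$ satisfies the \emph{norm principle} if
$$\N_{L/F}\big(f(G(L))\big)\subset f(G(F))$$
for every homomorphism $f$ from $G$ to a commutative algebraic group and every finite separable extension $L/F$. The theorems of Scharlau on similarity factors and of Knebusch on spinor norms are the model cases. The general question comes from the work of Gille \cite{gi} and Merkurjev \cite{me96}, and Gille settled it over number fields. Barquero and Merkurjev \cite{bm} proved the norm principle for groups with no factor of type $D_n$ ($n\geq4$), $E_6$ or $E_7$.

Among classical groups, this leaves $\Spin(A,\sigma)$, where $A$ is a central simple algebra with an orthogonal involution $\sigma$. Bhaskhar \cite{bh} reduced this case to the vanishing of a scalar defined modulo spinor norms. Bhaskhar, Chernousov and Merkurjev \cite{bcm} singled out function fields of curves over number fields as the first open case, already for split $A$. They also proved a reduction from complete discretely valued fields to residue fields, which Soofiani \cite{so} extended to skew-hermitian forms over quaternion algebras. Recently Scavia \cite{sc} settled the case of split $A$ over every field of characteristic not $2$. Here we compute the scalar obstruction for algebras of arbitrary index, and we use the result to treat all classical groups over non-real function fields of curves over number fields.

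\subsection{Main results}
Let $F$ be a field of characteristic not $2$. A connected reductive $F$-group is of \emph{classical type} if its simple factors are of type $A$, $B$, $C$ or $D$, trialitarian $D_4$ being excluded.

The norm principle is closely tied to a question of Serre \cite[Sect.~2.4]{se}. Given finite separable extensions $L_1,\dots,L_r$ of $F$ whose degrees have greatest common divisor $1$, he asks whether the map
\begin{equation}\label{equ serre}
\RH^1(F,G)\lra\prod_{i=1}^r\RH^1(L_i,G)
\end{equation}
has trivial kernel. The answer is positive over number fields (Sansuc \cite{sa}), for simply connected or adjoint classical groups (Black \cite{bl}), and for reductive groups of types $A$, $B$, $C$ (Bhaskhar \cite{bh}).

We begin with the result for fields of small dimension.

\begin{thm}[Theorems \ref{thm np} and \ref{thm serre}]\label{thm A}
Assume one of the following.
\begin{enumerate}
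\item $F$ is the function field of a curve over a number field, and $F$ is not formally real.
\item Every quadratic form of dimension $16$ over a finite separable extension of $F$ is isotropic.
\end{enumerate}
Then every reductive $F$-group of classical type satisfies the norm principle, and \eqref{equ serre} is injective.
\end{thm}

Case (1) includes every curve over a totally imaginary number field. Case (2) includes all $C_3$-fields, such as function fields of surfaces over finite fields and of threefolds over algebraically closed fields.

The next theorem puts no condition on the field.

\begin{thm}[Theorems \ref{thm np} and \ref{thm serre}]\label{thm B}
Let $G$ be of classical type, and assume that its $F$-simple factors of type $D_n$ with $n\geq4$ are isotropic. Then $G$ satisfies the norm principle, and \eqref{equ serre} has trivial kernel.
\end{thm}

Both theorems come from a statement valid for every $F$ and every $(A,\sigma)$ of even degree at least $4$. Let $Z$ be the center of $\Spin(A,\sigma)$. For an extension $L/F$, let $\Delta(L)$ be the image of the connecting homomorphism
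$$\delta:\PGO^+(A,\sigma)(L)\lra\RH^1(L,Z).$$
The norm principle in type $D_n$ amounts to the inclusions $\N_{L/F}\Delta(L)\subset\Delta(F)$. The kernel $\mu_2\subset Z$ of the vector representation induces a homomorphism $j:L^\times\to\RH^1(L,Z)$.

\begin{thm}[Theorem \ref{thm mod-nrd}]\label{thm C}
For every finite separable extension $L/F$, we have
$$\N_{L/F}\Delta(L)\subset\Delta(F)\cdot j\big(\Nrd(A^\times)\big).$$
\end{thm}

For a quadratic extension $E/F$, the reduced norm in question is explicit.

\begin{thm}[Theorem \ref{thm formula}]\label{thm D}
Let $g\in A_E$ be a proper similitude with multiplier $\lambda$, regular in the sense of Definition \ref{def regular}. Write $g=a+\lambda b$ with $a,b\in A$. Then
$$\N_{E/F}\,\delta(g)\equiv j(\Nrd\,b)\pmod{\Delta(F)}.$$
\end{thm}

\subsection{The method}
Our starting point is the twisted base change doubling of C.~Zhang \cite{zh}. He introduced it for the study of Galois periods, refining a construction used by H.~Lu, which in turn is modeled on the doubling method of Piatetski-Shapiro and Rallis.

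\subsubsection{}
Let $(V,q)$ be a quadratic space over $F$, and let $\tau\in E^\times$ have trace zero. Zhang equips the $F$-space $V_E$ with the form $\tr_{E/F}(\tau q)$, for which $V$ is a Lagrangian. He then studies an isometry $g$ of $V_E$ through the Lagrangian $gV$.

We apply this to a similitude $g$ with multiplier $\lambda\notin F$. The twist $\tau$ is then replaced by $\tau/\lambda$. For this twist the doubled space is proportional to $q\perp-\N_{E/F}(\lambda)q$. Hence $gV$, when in general position, is the graph of a similitude $h$ defined over $F$, and we get a factorization
$$g=(h+\lambda)b$$
with $h$ and $b$ rational over $F$. The existence of $h$ is a geometric form of Scharlau's transfer argument. What we add is the use of the second factor $b$. The factorization makes sense in any algebra with involution.

\subsubsection{}
The similitude $h$ determines a maximal $F$-torus of the spin group, and $b$ determines a torsor under this torus. We compute twice the class of this torsor in two ways. Restriction and corestriction give $\N_{E/F}\delta(g)$, while a reduction to the $2$-torsion of the torus gives $\Nrd\,b$.

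Several other ingredients are borrowed. Rational tori attached to a pair of conjugate objects are a standard tool for quadratic extensions, going back to Weisfeiler and Chernousov, and maximal tori also enter Scavia's work \cite{sc}. The passage from quadratic to arbitrary extensions follows \cite[Sect.~2]{bcm}. The comparison of spinor norms with reduced norms through splitting fields is in the spirit of Bayer-Fluckiger and Parimala \cite{bp}; see \cite{pr,hu} for $p$-adic curves. The route from norm principles to Serre's question is that of \cite{bl,bh}. The arithmetic input for Theorem \ref{thm A}(1) is a theorem of Suresh \cite{su}.

\subsection{Some remarks}

\subsubsection{}
These results do not decide the norm principle in general. We make no claim about trialitarian $D_4$, $E_6$ or $E_7$. For anisotropic involutions over a general field we prove only Theorems \ref{thm C} and \ref{thm D}. Over a formally real function field such as $\BQ(t)$, we reach only the involutions covered by Theorem \ref{thm spin}.

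\subsubsection{}
If $A$ has index at most $4$, the kernel of $\alpha\mapsto(\alpha)\cup[A]$ is $F^{\times2}\Nrd(A^\times)$, so the Rost invariant offers another approach to Theorem \ref{thm C}. This description of the kernel fails in index $8$; see \cite{me95}. The doubling argument is insensitive to the index. In particular, Theorem \ref{thm A} needs no period-index bound.

\subsection{Structure of the paper}
Section \ref{sec doubling} derives the factorization of a similitude from the twisted doubled space. Section \ref{sec spin} collects the known facts about spin groups that we use. Section \ref{sec formula} proves Theorems \ref{thm D} and \ref{thm C}. Section \ref{sec spinor} gives conditions under which every reduced norm is a spinor norm. Section \ref{sec reductive} deduces Theorems \ref{thm A} and \ref{thm B}.

\subsection{Notation and conventions}
All fields have characteristic not $2$, and $F_s$ is a separable closure of $F$. Reductive groups are connected and quadratic forms are non-degenerate. Cohomology is Galois cohomology, or flat cohomology when the group is not smooth. We write $\N_{L/F}$ for both norm and corestriction, and $\R_{L/F}$ for restriction of scalars.

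We fix a central simple $F$-algebra $A$ of degree $2n\geq4$ with an orthogonal involution $\sigma$, and write $x^*=\sigma(x)$. A \emph{similitude} is an element $g$ such that $g^*g$ is an invertible scalar $\mu(g)$, its \emph{multiplier}. It is \emph{proper} if $\Nrd\,g=\mu(g)^n$. The proper similitudes form the group $\GO^+$, those with multiplier $1$ form $\SO$, and $\PGO^+=\GO^+/\BG_m$. By Hilbert's Theorem 90, every point of $\PGO^+$ over a field comes from a proper similitude. We denote the double cover by $\pi:\Spin\to\SO$.

\section{Base change doubling}\label{sec doubling}

In this section $E/F$ is a quadratic field extension, and $\tau\in E^\times$ has trace zero.

\subsection{Twisted doubled spaces}
We first describe the split case, which explains the formulas that follow. Let $(V,q)$ be a quadratic space over $F$. For $\nu\in E^\times$, let $\FV_\nu$ be the $F$-space $V_E$ with the quadratic form $\tr_{E/F}\circ(\nu q)$. The subspace $V$ is a Lagrangian of $\FV_\tau$, as in \cite[Sect.~2.1]{zh}.

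\begin{lem}\label{lem double}
Let $g$ be a similitude of $V_E$ with multiplier $\lambda\notin F$, and put $m=\N_{E/F}(\lambda)$.
\begin{enumerate}
\item The subspace $gV$ is a Lagrangian of $\FV_{\tau/\lambda}$.
\item We have $\FV_{\tau/\lambda}=V\perp\lambda V$, and its form is a non-zero multiple of $v+\lambda w\mapsto q(v)-mq(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $g$ is an isometry from $\FV_\tau$ to $\FV_{\tau/\lambda}$, which gives (1). The subspaces $V$ and $\lambda V$ are orthogonal because $\tr_{E/F}(\tau)=0$. The forms on them are $\tr_{E/F}(\tau/\lambda)q$ and $\tr_{E/F}(\tau\lambda)q$. Finally, $\tr_{E/F}(\tau\lambda)=-m\,\tr_{E/F}(\tau/\lambda)$, and this is non-zero since $\lambda\notin F$.
\end{proof}

Thus, when $gV$ is transversal to $V$, it has the form $\{hw+\lambda w\mid w\in V\}$ for a similitude $h$ of $V$ with multiplier $m$.

\subsection{Factorization of a similitude}
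We return to an arbitrary $(A,\sigma)$. Let $g\in\GO^+(E)$ have multiplier $\lambda\notin F$. Put
$$t=\tr_{E/F}(\lambda),\qquad m=\N_{E/F}(\lambda),$$
and write $g=a+\lambda b$ with $a,b\in A$. When $A=\End(V)$, the invertibility of $b$ is the transversality condition above.

\begin{prop}\label{prop factor}
Assume that $b$ is invertible, and put $h=ab^{-1}$ and $c=h+h^*+t$. Then $g=(h+\lambda)b$, and
\begin{equation}\label{equ factor}
h^*h=m,\qquad b^*cb=1,\qquad(h+\lambda)^*(h+\lambda)=\lambda c.
\end{equation}
\end{prop}

\begin{proof}
Since $\lambda^2=t\lambda-m$, the equation $g^*g=\lambda$ reads
$$(a^*a-m\,b^*b)+\lambda(a^*b+b^*a+t\,b^*b)=\lambda.$$
Hence $a^*a=m\,b^*b$, which is the Lagrangian condition of Lemma \ref{lem double}, and $a^*b+b^*a+t\,b^*b=1$. Substituting $a=hb$ gives the first two identities. For the third, we have
$$(h+\lambda)^*(h+\lambda)=m+\lambda(h+h^*)+\lambda^2=\lambda c.\qedhere$$
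\end{proof}

\subsection{Regular similitudes}

\begin{defn}\label{def regular}
An element $g\in\GO^+(E)$ is \emph{regular} if $\lambda\notin F$, the elements $b$ and $h-h^*$ are invertible, and the reduced characteristic polynomial of $h$ is separable.
\end{defn}

\begin{lem}\label{lem regular}
Assume that $F$ is infinite. For every $g\in\GO^+(E)$, there are $e\in E^\times$ and $y\in\Spin(E)$ such that $e\,g\,\pi(y)$ is regular.
\end{lem}

\begin{proof}
The conditions of Definition \ref{def regular} define an open subvariety $U$ of $\R_{E/F}\GO^+$. We check that $U$ is non-empty. An $F_s$-point of $\R_{E/F}\GO^+$ is a pair $(g_1,g_2)$ with multipliers $\lambda_1,\lambda_2$. The first condition means $\lambda_1\neq\lambda_2$, and then $a$ and $b$ are determined by $g_i=a+\lambda_ib$.

Choose a basis in which $\sigma$ reverses the entries of a diagonal matrix. Take $g_2=1$ and
$$g_1=\diag(x_1,\dots,x_n,\lambda_1/x_n,\dots,\lambda_1/x_1),$$
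where $\lambda_1\neq1$ and the entries are distinct and different from $1$. Then
$$b=(\lambda_1-1)^{-1}(g_1-1),\qquad h=(\lambda_1-g_1)(g_1-1)^{-1}.$$
So $b$ is invertible and $h$ is diagonal with distinct entries. It follows that $h-h^*$ is invertible, and that $(g_1,g_2)$ lies in $U$.

The morphism $(e,y)\mapsto e\,g\,\pi(y)$ from $\R_{E/F}(\BG_m\times\Spin)$ to $\R_{E/F}\GO^+$ is surjective. Its source is reductive, hence unirational, so its $F$-points are Zariski dense. One of them therefore maps into $U$.
\end{proof}

\section{Spin groups}\label{sec spin}

\subsection{Multipliers and spinor norms}
The center of $\Spin$ fits in an exact sequence $1\to\mu_2\to Z\to\mu_2\to1$, where the subgroup is $\ker\pi$ and the quotient is the center of $\SO$. For each extension $L/F$, this gives an exact sequence
\begin{equation}\label{equ jp}
L^\times\stackrel{j}{\lra}\RH^1(L,Z)\stackrel{p}{\lra}L^\times/L^{\times2}.
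\end{equation}
For $g\in\GO^+(L)$, the element $g/\sqrt{\mu(g)}$ of $\SO(L_s)$ lifts the class of $g$. Therefore $p(\delta(g))$ is the square class of $\mu(g)$.

Let $\Sn(L)\subset L^\times$ be the group of spinor norms, that is, the kernel of the composite $L^\times\to\RH^1(L,\mu_2)\to\RH^1(L,\Spin)$. It contains $L^{\times2}$. Since $\Delta(L)$ is the kernel of $\RH^1(L,Z)\to\RH^1(L,\Spin)$, we have
\begin{equation}\label{equ sn}
j^{-1}(\Delta(L))=\Sn(L).
\end{equation}
If $A_L$ is split, then $\sigma_L$ is adjoint to a quadratic form $q$, and $\Sn(L)$ is generated by the quotients of two non-zero values of $q$.

\subsection{Known norm principles}
We use the following facts.

\begin{thm}\label{thm known}
Let $L/F$ be a finite separable extension.
\begin{enumerate}
\item $\N_{L/F}\Sn(L)\subset\Sn(F)$.
\item $\N_{L/F}\Nrd(A_L^\times)\subset\Nrd(A^\times)$. Moreover, $\Nrd(A^\times)$ is generated by the norms from the finite separable extensions of $F$ that split $A$.
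\item If $[L:F]$ is odd and $m\in F^\times$ is the multiplier of a similitude of $A_L$, then $m$ is the multiplier of a similitude of $A$.
\item If $A$ is not split, every similitude of $A$ with multiplier $1$ is proper.
\end{enumerate}
\end{thm}

Part (1) is the norm principle of Gille and Merkurjev for $R$-trivial elements \cite[Th\'eor\`eme II.3.2]{gi}, \cite[Theorem 3.9]{me96}. It applies because the Cayley transform makes $\SO$ a rational variety. Part (2) is classical \cite[Sect.~2.6]{gs}. Part (3) is the odd degree descent theorem for hermitian forms of Bayer-Fluckiger and Lenstra \cite{bfl}, applied to $\pair{1}$ and $\pair{m}$. Part (4) is due to Kneser; see \cite[\S13]{kmrt}.

\subsection{Extensions of odd degree}
Put
$$\Delta^+(L):=\Delta(L)\cdot j\big(\Nrd(A_L^\times)\big)\subset\RH^1(L,Z).$$

\begin{lem}\label{lem odd}
Let $F'/F$ be separable of odd degree, and let $u\in\RH^1(F,Z)$. If $u_{F'}\in\Delta^+(F')$, then $u\in\Delta^+(F)$.
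\end{lem}

\begin{proof}
Write $u_{F'}=\delta(g')j(\nu)$ with $g'\in\GO^+(F')$ and $\nu\in\Nrd(A_{F'}^\times)$. Let $m\in F^\times$ represent $p(u)$. After scaling $g'$, we may assume that $\mu(g')=m$. By Theorem \ref{thm known}(3), there is a similitude $g$ of $A$ with multiplier $m$.

We may take $g$ proper. If $A$ is split, we compose $g$ with a reflection when necessary. If $A$ is not split, neither is $A_{F'}$, since $A$ has exponent $2$. Then $g^{-1}g'$ is proper by Theorem \ref{thm known}(4), and so is $g$.

By \eqref{equ jp}, we have $u=\delta(g)j(\alpha)$ for some $\alpha\in F^\times$. By \eqref{equ sn}, the element $\alpha/\nu$ lies in $\Sn(F')$. Taking norms and using Theorem \ref{thm known}(1) and (2), we get
$$\alpha^{[F':F]}\in\Sn(F)\cdot\Nrd(A^\times).$$
This group contains the squares, so it contains $\alpha$. Hence $u\in\Delta^+(F)$.
\end{proof}

\section{The doubling formula}\label{sec formula}

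\subsection{The torus of a regular similitude}
Let $E/F$ be a quadratic field extension and let $g\in\GO^+(E)$ be regular. We keep the notation of Proposition \ref{prop factor}.

The algebra $K=F[h]$ is \'etale of dimension $2n$. It is stable under $\sigma$ because $h^*=mh^{-1}$. Let $K^+$ be its subalgebra of symmetric elements. Then $c\in K^+$, and $c$ is invertible by \eqref{equ factor}.

Since $h-h^*$ is invertible, $\sigma$ fixes no primitive idempotent of $K\otimes F_s$. Over $F_s$, the eigenlines of $h$ are therefore isotropic, and they pair up into $n$ mutually orthogonal hyperbolic planes. These planes correspond to the primitive idempotents of $K^+\otimes F_s$. It follows that
$$T:=\{k\in\R_{K/F}\BG_m\mid k^*k=1\}$$
is a maximal torus of $\SO$, with $2$-torsion subgroup $T[2]=\R_{K^+/F}\,\mu_2$. Let $\wt T=\pi^{-1}(T)$. Squaring on $\wt T$ kills $\ker\pi$, so there is a unique homomorphism
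$$\psi:T\lra\wt T\qquad\text{with}\qquad\psi(\pi(y))=y^2.$$

\begin{lem}\label{lem psi}
The restriction of $\psi$ to $T[2]$ is the norm map $\R_{K^+/F}\,\mu_2\to\mu_2=\ker\pi$.
\end{lem}

\begin{proof}
Work over $F_s$. The cocharacter lattice of $T$ has a basis $e_1,\dots,e_n$ indexed by the hyperbolic planes. The cocharacter lattice $X$ of $\wt T$ consists of the vectors with even coordinate sum, and $\psi$ sends $e_i$ to $2e_i\in X$. Thus $\psi(e_i(-1))=(2e_i)(-1)$. This element lies in $\ker\pi$, and it is non-trivial because $2e_i\notin2X$. Hence $\psi$ sends $(\epsilon_1,\dots,\epsilon_n)\in T[2]$ to $\epsilon_1\cdots\epsilon_n$.
\end{proof}

\subsection{Quadratic extensions}

\begin{thm}\label{thm formula}
Let $g=a+\lambda b\in\GO^+(E)$ be regular. Then there is $s\in(\wt T/Z)(F)\subset\PGO^+(F)$ such that
$$\N_{E/F}\,\delta(g)=\delta(s)\cdot j(\Nrd\,b).$$
\end{thm}

\begin{proof}
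Consider the $F$-variety
$$P:=\{kb\mid k\in\R_{K/F}\BG_m,\ k^*k=c\}.$$
It is a torsor under $T$, acting on the left. By \eqref{equ factor}, its points are similitudes with multiplier $1$, and one of its $F_s$-points is
$$y_0:=\frac{h+\lambda}{\sqrt\lambda}\,b=\frac{g}{\sqrt\lambda}.$$
Since $g$ is proper, $y_0$ lies in $\SO$, and so $P=Ty_0\subset\SO$. For a point $kb$ of $P$, we have $\Nrd\,k=\N_{K^+/F}(k^*k)$. Therefore
\begin{equation}\label{equ nrd}
\N_{K^+/F}(c)\cdot\Nrd\,b=1.
\end{equation}

The preimage $\wt P=\pi^{-1}(P)$ is a torsor under $\wt T$, defined over $F$. Let $i$ denote the map on cohomology induced by $Z\subset\wt T$. We compute $2[\wt P]\in\RH^1(F,\wt T)$ in two ways.

First, choose $\tilde y_0\in\wt P(F_s)$ above $y_0$. Its image in $\PGO^+$ is the class of $g$, which is defined over $E$. So the cocycle $\gamma\mapsto\gamma(\tilde y_0)\tilde y_0^{-1}$, restricted to $\Gal(F_s/E)$, takes values in $Z$ and represents $\delta(g)$. In other words, $[\wt P]_E=i(\delta(g))$. Applying corestriction, we obtain
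\begin{equation}\label{equ first}
2[\wt P]=i\big(\N_{E/F}\,\delta(g)\big).
\end{equation}

Second, $2[\wt P]=\psi_*\pi_*[\wt P]=\psi_*[P]$. Choose a square root $\sqrt c$ of $c$ in $K^+\otimes F_s$. Then $\sqrt c\,b$ is a point of $P$. Hence $[P]$ is represented by the cocycle $\gamma\mapsto\gamma(\sqrt c)/\sqrt c$, which takes values in $T[2]$. By Lemma \ref{lem psi}, its image under $\psi$ is the Kummer cocycle of $\N_{K^+/F}(c)$. In view of \eqref{equ nrd}, this gives
\begin{equation}\label{equ second}
2[\wt P]=i\big(j(\Nrd\,b)\big).
\end{equation}

The kernel of $i:\RH^1(F,Z)\to\RH^1(F,\wt T)$ is $\delta\big((\wt T/Z)(F)\big)$. The theorem follows by comparing \eqref{equ first} and \eqref{equ second}.
\end{proof}

\begin{rem}
By \eqref{equ sn}, the class $\N_{E/F}\delta(g)$ lies in $\Delta(F)$ if and only if $\Nrd\,b$ is a spinor norm. So $\Nrd\,b\in F^\times/\Sn(F)$ is exactly the obstruction to the norm principle for $g$.
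\end{rem}

\subsection{Arbitrary separable extensions}

\begin{thm}\label{thm mod-nrd}
For every finite separable extension $L/F$, we have $\N_{L/F}\Delta^+(L)\subset\Delta^+(F)$.
\end{thm}

\begin{proof}
If $F$ is finite, then $\Delta(F)=\RH^1(F,Z)$ by Lang's theorem. Assume that $F$ is infinite.

Suppose first that $L/F$ is quadratic. Replacing $g$ by $e\,g\,\pi(y)$ does not change $\delta(g)$. By Lemma \ref{lem regular}, every element of $\Delta(L)$ is thus of the form $\delta(g)$ with $g$ regular. Its norm lies in $\Delta^+(F)$ by Theorem \ref{thm formula}. The norm of $j(\Nrd(A_L^\times))$ lies in $\Delta^+(F)$ by Theorem \ref{thm known}(2). This proves the quadratic case, and by transitivity the case of a tower of quadratic extensions.

In general, let $M/F$ be a Galois closure of $L/F$, and let $F'$ be the fixed field of a Sylow $2$-subgroup of $\Gal(M/F)$. Then $L\otimes_FF'$ is a product of fields $L_i$ lying between $F'$ and $M$. Each $L_i/F'$ is a tower of quadratic extensions. For $u\in\Delta^+(L)$, we get
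$$(\N_{L/F}\,u)_{F'}=\prod_i\N_{L_i/F'}(u_{L_i})\in\Delta^+(F').$$
Since $[F':F]$ is odd, Lemma \ref{lem odd} finishes the proof.
\end{proof}

\section{Spinor norms and reduced norms}\label{sec spinor}

\subsection{Function fields of curves over number fields}
Write $I^r(L)$ for the $r$-th power of the fundamental ideal of the Witt ring of $L$. We need the following theorem.

\begin{thm}[Suresh, \cite{su}]\label{thm suresh}
If $L$ is the function field of a curve over a totally imaginary number field, then every element of $\RH^3(L,\BZ/2)$ is a symbol.
\end{thm}

\begin{lem}\label{lem I3}
Let $L$ be the function field of a curve over a number field, and assume that $L$ is not formally real. Then $I^4(L)=0$, and every anisotropic form in $I^3(L)$ has dimension at most $14$.
\end{lem}

\begin{proof}
The field $L'=L(\sqrt{-1})$ has cohomological $2$-dimension at most $3$. So does $L$, because it is not formally real \cite[II.4.1]{segc}. By the Milnor conjecture \cite{ovv} and the Arason--Pfister theorem, $I^4(L)=0$ and the Arason invariant
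$$e_3:I^3(L)\lra\RH^3(L,\BZ/2)$$
is an isomorphism. If $L'=L$, Theorem \ref{thm suresh} shows that every class in $I^3(L)$ is that of a $3$-fold Pfister form, which has dimension $8$.

Suppose that $L'\neq L$. Corestriction from $L'$ to $L$ is surjective on $\RH^3(-,\BZ/2)$, by the bound on the cohomological dimension \cite[I.3.3]{segc}. Under $e_3$, it corresponds to the transfer of forms along $x\mapsto\tr_{L'/L}(\sqrt{-1}\,x)$ \cite[\S40]{ekm}. By Theorem \ref{thm suresh}, every class in $I^3(L)$ is then the transfer of a $3$-fold Pfister form over $L'$. Such a transfer has dimension $16$. It is isotropic, since a Pfister form represents $1$ and $\tr_{L'/L}(\sqrt{-1})=0$.
\end{proof}

\begin{lem}\label{lem isotropic}
Let $L$ be as in Lemma \ref{lem I3}. If $q$ is a quadratic form over $L$ of dimension at least $8$ and $\alpha\in L^\times$, then $\pair{1,-\alpha}\otimes q$ is isotropic.
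\end{lem}

\begin{proof}
We may assume that $\dim q=8$ and that $\alpha$ is not a square. Let $D$ be the discriminant of $q$, so that $q\equiv\pair{1,-D}$ modulo $I^2(L)$. Put $\rho=\pair{1,-\alpha}\otimes\pair{1,-D}$. Then $\pair{1,-\alpha}\otimes q$ is Witt equivalent to $\rho\perp\phi$, for an anisotropic form $\phi$ in $I^3(L)$. It suffices to show that the anisotropic part of $\rho\perp\phi$ has dimension less than $16$. This is clear if $\phi=0$, so assume $\phi\neq0$.

The form $\phi$ becomes hyperbolic over $L(\sqrt\alpha)$, so $\phi\cong\pair{1,-\alpha}\otimes\phi'$ for some form $\phi'$. The discriminant of $\phi$ is trivial, which forces $\dim\phi'$ to be even. Thus $4$ divides $\dim\phi$, and Lemma \ref{lem I3} gives $\dim\phi\leq12$.

Since $I^4(L)=0$, we have $x\phi\cong\phi$ for all $x\in L^\times$. In particular, $\phi$ represents $-1$. As $\rho$ represents $1$, the form $\rho\perp\phi$ is isotropic, and its dimension is at most $16$.
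\end{proof}

\subsection{The norm principle in type $D_n$}

\begin{thm}\label{thm spin}
Assume one of the following.
\begin{enumerate}
\item The involution $\sigma$ is isotropic.
\item Every quadratic form of dimension $4n$ over a finite separable extension of $F$ is isotropic.
\item $n\geq4$, the field $F$ is the function field of a curve over a number field, and no formally real finite extension of $F$ splits $A$.
\end{enumerate}
Then $\N_{L/F}\Delta(L)\subset\Delta(F)$ for every finite separable extension $L/F$.
\end{thm}

\begin{proof}
Let $M/F$ be a finite separable extension that splits $A$. Then $\sigma_M$ is adjoint to a quadratic form $q$ of dimension $2n$. For every $\alpha\in M^\times$, the form $\pair{1,-\alpha}\otimes q$ is isotropic. This is clear in cases (1) and (2), and it is Lemma \ref{lem isotropic} in case (3). It follows that $\alpha$ is a quotient of two non-zero values of $q$; when $q$ is isotropic, this holds because $q$ is universal. Hence $\Sn(M)=M^\times$.

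By Theorem \ref{thm known}(1) and (2), we conclude that $\Nrd(A^\times)\subset\Sn(F)$. Then $\Delta^+(F)=\Delta(F)$ by \eqref{equ sn}, and Theorem \ref{thm mod-nrd} applies.
\end{proof}

\begin{eg}
Over a $C_r$-field, condition (2) holds as soon as $n>2^{r-2}$. For instance, over the function field of a complex fourfold, it holds for all $n\geq5$.
\end{eg}

\section{Reductive groups}\label{sec reductive}

\subsection{The norm principle}
Let $\wt G$ be a simply connected semisimple $F$-group, with center $\wt Z$ and adjoint group $G_\ad$. Put
$$\Delta_{\wt G}(L):=\ker\big(\RH^1(L,\wt Z)\to\RH^1(L,\wt G)\big).$$
This is the image of $G_\ad(L)$ under the connecting homomorphism. We say that $\wt G$ has \emph{property} (N) if $\N_{L/F}\Delta_{\wt G}(L)\subset\Delta_{\wt G}(F)$ for all finite separable $L/F$.

Property (N) is preserved by products. By Shapiro's lemma, it is also preserved by restriction of scalars along a finite separable extension. Groups of types $A$, $B$ and $C$ have property (N), by \cite[Theorem 1.1]{bm} and the reformulation in \cite[Lemma 2.1]{bcm}. We recall how to pass from (N) to reductive groups.

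\begin{lem}\label{lem N}
Let $G$ be reductive, and let $\wt G$ be the simply connected cover of its derived group. If $\wt G$ has property \emph{(N)}, then $G$ satisfies the norm principle.
\end{lem}

\begin{proof}
There is a central extension of $G$ by a quasi-trivial torus whose derived group is $\wt G$. By Hilbert's Theorem 90, it maps onto $G$ on points over every field. So we may assume that $\wt G$ is the derived group of $G$. It is enough to treat the homomorphism $G\to C:=G/\wt G$.

Let $Z_G$ be the center of $G$. The exact sequence $1\to\wt Z\to Z_G\to C\to1$ gives maps $\partial:C(L)\to\RH^1(L,\wt Z)$ that commute with norms. A point $z\in C(L)$ lifts to $G(L)$ if and only if $\partial z\in\Delta_{\wt G}(L)$. The lemma follows.
\end{proof}

\begin{thm}\label{thm np}
Let $G$ be a reductive $F$-group of classical type. Assume that $F$ is as in Theorem \ref{thm A}, or that all $F$-simple factors of $G$ of type $D_n$ with $n\geq4$ are isotropic. Then $\wt G$ has property \emph{(N)}, and $G$ satisfies the norm principle.
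\end{thm}

\begin{proof}
By \cite[\S26]{kmrt}, the group $\wt G$ is a product of groups of types $A$, $B$, $C$ and of groups $\R_{F'/F}\Spin(A,\sigma)$. Here $F'/F$ is finite separable, and $A$ is central simple over $F'$ of degree $2n\geq8$. If $F$ is as in case (1) or (2) of Theorem \ref{thm A}, so is $F'$, and then $(A,\sigma)$ satisfies condition (3) or (2) of Theorem \ref{thm spin}, respectively. If the factor is isotropic, then $(A,\sigma)$ satisfies condition (1). So every factor has property (N), and Lemma \ref{lem N} applies.
\end{proof}

\subsection{Serre's injectivity question}
We use the theorem of Black \cite{bl} that \eqref{equ serre} has trivial kernel for every adjoint semisimple group of classical type over a field of characteristic not $2$.

\begin{thm}\label{thm serre}
Under the assumptions of Theorem \ref{thm np}, the map \eqref{equ serre} has trivial kernel. If $F$ is as in Theorem \ref{thm A}, it is injective.
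\end{thm}

\begin{proof}
Let $\xi\in\RH^1(F,G)$ become trivial over each $L_i$. By Black's theorem, its image in $\RH^1(F,G_\ad)$ is trivial. So $\xi$ is the image of a class $y\in\RH^1(F,Z_G)$.

For an extension $L/F$, let $D(L)$ be the kernel of $\RH^1(L,Z_G)\to\RH^1(L,G)$. It is the image of $G_\ad(L)$, and hence the image of $\Delta_{\wt G}(L)$ under the homomorphism induced by $\wt Z\to Z_G$. By Theorem \ref{thm np}, the groups $D(L)$ satisfy $\N_{L/F}D(L)\subset D(F)$ for finite separable $L/F$. Since $y_{L_i}\in D(L_i)$, we get
$$y^{[L_i:F]}=\N_{L_i/F}(y_{L_i})\in D(F)$$
for all $i$. The degrees have greatest common divisor $1$, so $y\in D(F)$ and $\xi$ is trivial.

If $F$ is as in Theorem \ref{thm A}, the same argument applies to the twist of $G$ by any cocycle with values in $G$, since this twist is again of classical type. Hence every fiber of \eqref{equ serre} has at most one element.
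\end{proof}

\end{document}
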